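\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\mdiv}{m_{\mathrm{div}}}
\newcommand{\cro}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\tilde}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypotheses}[theorem]{Assumptions}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal links between growth rate and survival probability in growth-fragmentation-death models}
\author{Claude}
\date{Autonomous unpublished manuscript}
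\maketitle

\begin{abstract}
We compare two invasion fitnesses of a growth-fragmentation-death model with bounded masses: the growth rate $\Lambda$ of the deterministic model and the survival probability $w$ of the branching process. Campillo, Champagnat and Fritsch proved that one is positive exactly when the other is, provided that an eigenproblem has a solution. We give the optimal quantitative form of this link. If the death rate $D$ is constant, $\Lambda>0$ and $s=\Lambda/(\Lambda+D)$, the possible averages of $w$ under the stable mass distribution form exactly the interval $(0,\,4(1-2^{-s})^2/s)$. The upper bound comes from an inequality which holds on every binary genealogy. We also remove the assumption on the eigenproblem, while allowing mass-dependent death rates and arbitrary division kernels. If the net reproduction rate has a limit $c_0$ at mass $0$, survival is possible if and only if $\Lambda>0$, except when $\Lambda=c_0=0$. Examples show that neither this exception nor the existence of the limit can be dropped.

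\paragraph{Mathematics Subject Classification (MSC2020):} 60J80, 60J85, 60K35, 35Q92, 92D25.
\end{abstract}

\section{Introduction}

Bacteria cultivated in a chemostat grow, divide, and are washed out at a rate $D$ set by the experimenter. While a mutant strain is rare, it lives in the environment fixed by the resident strain, and its cells do not interact. Adaptive dynamics summarizes its prospects by an \emph{invasion fitness} \cite{MNG}. In a deterministic model this is the exponential growth rate $\Lambda$ of the mutant population. In an individual-based model it is the probability $w(x)$ that the descendants of one cell of mass $x$ never die out. The first quantity is the easier one to compute, but the second one says how often mutations succeed.

Campillo, Champagnat and Fritsch \cite[Theorem 4.11]{CCF} connected these quantities for bounded masses, a constant death rate and a division rate vanishing at mass $0$. They assume that the associated eigenproblem has a solution $(\hat u,\hat v,\Lambda)$ with $\Lambda+D>0$. They show that $w>0$ if and only if $\Lambda>0$, and that the additive martingale has a positive limit on the survival event. They then construct the eigenelements under further conditions on the growth speed, the division rate and the kernel. Their theorem compares only the signs of the two fitnesses.

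Much has been learned since about the growth of such populations. Bertoin and Watson \cite{BW18}, Bertoin \cite{B19} and Cavalli \cite{Cav} construct eigenelements from a Feynman--Kac formula, under conditions comparing the growth rate with the coefficients at the boundary. Villemonais and Watson \cite{VW} use Lyapunov functions. Laws of large numbers are proved in \cite{BW20} under such boundary conditions, in \cite{HW} for an explicit model with bounded masses, and in \cite{BBC} for general branching processes whose mean semigroup is ergodic. For general branching Markov processes, Maillard and Tough \cite{MT} characterize survival, away from the critical case, by a generalized principal eigenvalue. They show that this eigenvalue can be smaller than the growth rate of the mean, and that the critical case can go either way.

On the quantitative side, Haldane's approximation \cite{Hal} gives a mutant with a small advantage $s$ the survival probability $2s$, and the constant is known to depend on the life cycle \cite{AW}. On a fixed tree, Lyons \cite{Lyo} determines the survival probability up to a factor $2$ in terms of a capacity. We know of no earlier result giving the range of the survival probability compatible with a given growth rate.

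Our first goal is to determine this range. Let $\hat u$ be the stable mass distribution, assume that $D$ is constant and $\Lambda>0$, and put $s=\Lambda/(\Lambda+D)$. Theorem \ref{th.range} states that
\begin{equation}\label{eq.intro}
 0<\int w\,\dif\hat u<F(s):=\frac{4\,(1-2^{-s})^2}{s},
\end{equation}
and that every value in this interval is attained by a model of \cite{CCF}. The upper bound is the value for cells with identical, deterministic cycle lengths. In particular the average survival probability is always less than $4(\log 2)^2s\approx1.92\,s$, and this constant is the best possible. The bound follows from a deterministic inequality on binary trees (Theorem \ref{th.tree}), so it does not depend on the mass structure.

Our second goal is a criterion free of spectral hypotheses. We allow measurable division and death rates $b(x)$ and $D(x)$, and any mass-dependent kernel. At mass $0$ we only ask that $b-D$ have a limit $c_0$, of either sign. Theorem \ref{th.crit} states that $w>0$ if and only if $\Lambda>0$, unless $\Lambda=c_0=0$. It includes the critical case, and it applies whether or not eigenelements exist. Proposition \ref{prop.ex} shows that the exception is real and that the criterion is false for rates oscillating near $0$. In \cite{CCF} one has $c_0=-D$, so the theorem of that paper holds under its standing assumptions alone. For the criterion we use the return-time method of \cite{BW18,B19}, with the tagged cell of \cite{Cav}, and we use the boundedness of masses in an essential way.

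Section \ref{sec.model} describes the models. Section \ref{sec.tree} proves the inequality on a given genealogy. Section \ref{sec.eigen} solves the eigenproblem. Section \ref{sec.links} contains the invasion criterion, the behavior on the survival event and the proof of \eqref{eq.intro}. Section \ref{sec.chemo} returns to the chemostat.

\section{Modeling of the problem}\label{sec.model}

\subsection{Basic mechanisms}

A cell has a mass $x\in E=(0,M]$, where $M<\infty$. Cells evolve independently by the following rules.
\begin{enumerate}
\item \textbf{Division:} at rate $b(x)$ the cell is replaced by two cells of masses $\alpha x$ and $(1-\alpha)x$, where $\alpha$ has law $q(x,\dif\alpha)$.
\item \textbf{Death:} at rate $D(x)$ the cell is removed.
\item \textbf{Growth:} in between, the mass solves $\dot x=g(x)$. It stays at $M$ if it reaches $M$.
\end{enumerate}
We write $A_t(x)$ for the growth flow. The following assumptions are in force unless stated otherwise.

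\begin{hypotheses}\label{hyp}
\begin{enumerate}
\item $q$ is a probability kernel from $E$ to $(0,1)$, invariant under $\alpha\mapsto1-\alpha$.
\item $g$ is continuous and positive on $(0,M)$.
\item $b$ and $D$ are bounded Borel functions, and $D_0:=\inf D>0$. For some $\mdiv\in[0,M)$, $b=0$ on $(0,\mdiv]$ and $b>0$ on $(\mdiv,M)$.
\item\label{hyp.lim} The net reproduction rate $c:=b-D$ has a limit $c_0$ as $x\to0$.
\end{enumerate}
\end{hypotheses}

We put $\bar b=\sup b$ and write $\|\cdot\|$ for the supremum norm. By a \emph{model of} \cite{CCF} we mean one that satisfies Assumptions 2.1 of that paper. There $D>0$ is constant, $q$ has a density independent of $x$, $b$ is continuous with $b(0)=0$, and $g\in C[0,M]\cap C^1(0,M)$ vanishes at $0$ and $M$. Such a model satisfies our assumptions with $c_0=-D$.

\subsection{Individual-based and deterministic models}

Let $\eta_t=\sum_{i=1}^{N_t}\delta_{X^i_t}$ be the population at time $t$, and $\PP_x$ its law when $\eta_0=\delta_x$. The stochastic fitness is
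\[
 w(x)=\PP_x(\text{survival})=\PP_x(N_t>0\text{ for all }t).
\]
The deterministic model is the mean semigroup $P_tf(x)=\EE_x\cro{\eta_t,f}$, with generator
\[
 \mathcal G^*f(x)=g(x)f'(x)-(b(x)+D(x))f(x)+2b(x)\int f(\alpha x)\,q(x,\dif\alpha).
\]
We set $R_\theta f=\int_0^\infty e^{-\theta t}P_tf\,\dif t$ and $r_\theta=R_\theta1$. The deterministic fitness is
\[
 \Lambda=\limsup_{t\to\infty}\frac1t\log P_t1(x),\qquad x\in(0,M).
\]
Since $\partial_tP_t1=P_tc$, the function $t\mapsto\log P_t1(x)$ is Lipschitz. So $\Lambda$ is finite and equals the abscissa of convergence of $r_\theta(x)$. By Lemma \ref{lem.basic} below it does not depend on $x$.

We take the eigenproblem in integrated form. It asks for a probability $\hat u$ on $E$ and a bounded function $\hat v\ge0$ such that
\begin{equation}\label{eq.eigen}
 \hat uP_t=e^{\Lambda t}\hat u,\qquad P_t\hat v=e^{\Lambda t}\hat v\quad(t\geq0),\qquad\cro{\hat u,\hat v}=1.
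\end{equation}
When the eigenvalue assumed in \cite{CCF} exists, it equals $\Lambda$, by Corollary 4.3 and Propositions 4.6 and 4.10 there.

\subsection{The tagged cell}

Let $Y$, with law $\bP_x$, follow the flow $A$ and jump from $y$ to $\alpha y$ at rate $2b(y)q(y,\dif\alpha)$. Put
\[
 \cE^\theta_t=\exp\int_0^t(c(Y_u)-\theta)\,\dif u.
\]
If $(X^i_u)_{u\le t}$ denotes the ancestral line of the $i$-th cell at time $t$, the many-to-one formula reads
\begin{equation}\label{eq.m21}
 \EE_x\sum_{i=1}^{N_t}\Phi(X^i_u,\,u\le t)=\bE_x\bigl[\cE^0_t\,\Phi(Y_u,\,u\le t)\bigr],\qquad\Phi\geq0.
\end{equation}
Indeed, on both sides a path has the weight $\exp(-\int(b+D))$ times a factor $2bq$ for each jump. The same computation applies to ancestral lines stopped at their first visit to a given mass.

A jump of $Y$ is called \emph{small} if $\alpha\le1/2$. Let $\sigma$ be the time of the first small jump.

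\begin{lemma}\label{lem.basic}
\begin{enumerate}
\item If $x,y\in(0,M)$ and $y\ge\mdiv$, then $Y$ visits $y$ with positive $\bP_x$-probability. The number $\Lambda$ does not depend on $x\in(0,M)$. Either $w>0$ on $(0,M)$ or $w=0$ on $E$.
\item For all $x\in E$ and $t\geq 0$, $\bE_x[\cE^0_t;\,t<\sigma]\le e^{-D_0t}$.
\item Almost surely on the survival event, $N_n\to\infty$ as $n\to\infty$. Hence $w(x)=0$ if $\sup_tP_t1(x)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $a$ be the infimum of the masses in $(0,M)$ visited with positive probability. Because of the flow, all masses in $(a,M)$ have this property. Suppose that $a>0$ and $a\ge\mdiv$, and take $a<y<y'<\min(2a,M)$. With positive probability $Y$ makes a small jump from $(y,y')$ and then flows through $(y'/2,a)$, a contradiction. So $a=0$ or $a<\mdiv$, which proves the first claim.

If $y$ can be visited from $x$, then $r_\theta(y)=\infty$ implies $r_\theta(x)=\infty$, and $w(y)>0$ implies $w(x)>0$. The other claims follow, since a cell of mass $x<\mdiv$ can only die or reach $\mdiv$, and the daughters of a cell of mass $M$ have masses in $(0,M)$.

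2. By symmetry of $q$, small jumps occur at a rate $\rho(Y)\ge b(Y)$. The process $\one_{\{t<\sigma\}}\exp\int_0^t\rho(Y_u)\dif u$ has mean $1$, and $c\le\rho-D_0$.

3. Each cell dies before dividing with probability at least $p_0=D_0/(D_0+\bar b)$. So the conditional probability of extinction given the history up to time $n$ is at least $p_0^{N_n}$. By L\'evy's zero-one law it tends to $0$ on survival. The last claim follows from Fatou's lemma.
\end{proof}

\section{Survival probability on a given genealogy}\label{sec.tree}

A \emph{genealogy} is a deterministic family tree of the following kind. One cell is born at time $0$. Each cell lives for a time in $(0,\infty]$, after which it leaves two daughters or none. Finitely many cells are born in any bounded time interval. Let $n(t)$ be the number of cells alive at time $t$.

Fix $d>0$ and kill each cell at rate $d$, independently of the others. For the $i$-th cell of the genealogy at time $t$, let $\omega_i(t)$ be the probability that some line of descent starting from this point escapes killing and goes on for all time. Recall that $F(s)=4(1-2^{-s})^2/s$, and put $F(0)=0$.

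\begin{theorem}\label{th.tree}
For every genealogy and every $\theta>d$,
\[
 \int_0^\infty e^{-\theta t}\sum_{i=1}^{n(t)}\omega_i(t)\,\dif t\;\le\;F\Bigl(1-\frac d\theta\Bigr)\int_0^\infty e^{-\theta t}\,n(t)\,\dif t .
\]
\end{theorem}

The proof compares the powers $0$, $1$ and $\theta/d$ of $\omega$ across each division. Powers of the variable in a tree recursion also play a central role in \cite{PP}. Here we need the following inequality.

\begin{lemma}\label{lem.ineq}
Let $p>1$, $\gamma=2-2^{1/p}$ and $\kappa=2^{-1/p}\gamma^{p-1}$. For all $x,y\in[0,1]$,
\[
 \Delta_p(x,y):=\gamma^2-xy+\frac{x^p+y^p-(x+y-xy)^p}{p\,\kappa}\;\ge\;0,
\]
with equality if and only if $x=y=\gamma$.
\end{lemma}

\begin{proof}
Since $2\gamma-\gamma^2=2^{1/p}\gamma$, we have $\Delta_p(\gamma,\gamma)=0$. Let $(x,y)$ be a minimizer of $\Delta_p$ with $x\ge y$. We must show that $x=y=\gamma$. Put $\beta=p-1$ and $W=x+y-xy\le1$, so that
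\[
 \kappa\,\partial_x\Delta_p=x^\beta-(1-y)W^\beta-\kappa y .
\]
We have $y>0$, because $\Delta_p(x,0)=\gamma^2>0$. We have $x<1$, because at $x=1$ the last display equals $(1-\kappa)y>0$. So $(x,y)$ is an interior critical point:
\begin{equation}\label{eq.critpt}
 x^\beta=(1-y)W^\beta+\kappa y,\qquad y^\beta=(1-x)W^\beta+\kappa x .
\end{equation}
Suppose that $x>y$. Taking two linear combinations of these equations gives
\begin{equation}\label{eq.chords}
 W^\beta=\frac{x^p-y^p}{x-y},\qquad W^\beta-\kappa=\frac{x^\beta-y^\beta}{x-y}.
\end{equation}

\emph{Case $p\le2$.} For $t\in(0,1)$, the function $p\mapsto1-t^p-(1-t)(1+t)^{p-1}$ is concave and vanishes at $1$ and $2$. It is therefore non-negative on $[1,2]$. With $t=y/x$, the first identity in \eqref{eq.chords} gives $W^\beta\ge(x+y)^\beta$, which is false.

\emph{Case $p>2$.} The function $h\mapsto\log(2-2^h)$ is concave on $[0,1/2]$ and vanishes at $0$. Hence $\gamma^p\ge(2-\sqrt2)^2>1/3$. Since $2^{1/p}\gamma=2\gamma-\gamma^2\le1$, we get $\kappa\ge\gamma^p>1/3$. By convexity, the second identity in \eqref{eq.chords} gives $W^\beta-\kappa\ge\beta y^{\beta-1}>0$. The second equation in \eqref{eq.critpt} then gives $y^\beta\ge\kappa$. Using $\beta\ge e^{1-1/\beta}$, we reach the contradiction
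\[
 1\ge W^\beta\ge\kappa+\beta\kappa^{1-1/\beta}\ge\kappa+(e\kappa)^{1-1/\beta}>\frac13+\frac e3>1 .
\]

Thus $x=y$, and \eqref{eq.critpt} becomes $x^{p-2}B(x)=\kappa$, where $B(x)=1-(1-x)(2-x)^{p-1}$. On $(0,1)$ we have $B'\ge1$ and $B(x)\le x$. So $\{B>0\}$ is an interval, on which the logarithmic derivative of $x^{p-2}B(x)$ is at least $(p-1)/x>0$. The equation therefore has at most one solution. As $B(\gamma)=2^{-1/p}\gamma$, this solution is $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.tree}]
Remove from the genealogy all points from which no line of descent goes on for all time. If nothing remains, the left-hand side is $0$. Otherwise, merge each cell having a single remaining daughter with that daughter. This leaves $\sum_i\omega_i(t)$ unchanged and does not increase $n(t)$. We may therefore assume that every cell with a finite lifetime divides, and that the right-hand side is finite. Then $n$ is non-decreasing and $e^{-\theta t}n(t)\to0$.

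Let $p=\theta/d$. For $k\in\{0,1,p\}$ put $S_k(t)=\sum_i\omega_i(t)^k$, with $S_0=n$, and $I_k=\int_0^\infty e^{-\theta t}S_k(t)\dif t$. Let $\omega_0$ be the value of $\omega$ at the root. Let $t_j$ be the time of the $j$-th division, and $\omega_j',\omega_j''$ the values for its two daughters at birth.

During the life of a cell, $\omega$ is proportional to $e^{dt}$. Just before the $j$-th division, its value for the mother is $\omega_j'+\omega_j''-\omega_j'\omega_j''$. Integrating the derivative of $e^{-\theta t}S_k(t)$ over $[0,\infty)$ and adding the jumps, we get
\begin{equation}\label{eq.powers}
 (\theta-kd)\,I_k=\omega_0^k+\sum_je^{-\theta t_j}\Bigl[(\omega_j')^k+(\omega_j'')^k-(\omega_j'+\omega_j''-\omega_j'\omega_j'')^k\Bigr].
\end{equation}
For $k=0$ the bracket equals $1$. This case shows that $\sum_je^{-\theta t_j}<\infty$, so all three series converge absolutely. For $k=p$ the left-hand side is $0$. Multiplying the three identities by $\gamma^2$, $-1$ and $1/(p\kappa)$ and adding them gives
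\begin{equation}\label{eq.deficit}
 \gamma^2\theta I_0-(\theta-d)I_1=\Delta_p(1,\omega_0)+\sum_je^{-\theta t_j}\Delta_p(\omega_j',\omega_j'').
\end{equation}
This is non-negative by Lemma \ref{lem.ineq}. Finally $\gamma^2\theta/(\theta-d)=F(1-d/\theta)$.
\end{proof}

\begin{corollary}\label{cor.bound}
For all $x\in E$ and $\theta>0$,
\[
 R_\theta w(x)\le F\Bigl(\frac{\theta}{\theta+D_0}\Bigr)\,r_\theta(x).
\]
If $\Lambda\ge0$ and $\hat u$ is a probability with $\hat uP_t=e^{\Lambda t}\hat u$ for all $t$, then $\cro{\hat u,w}\le F(\Lambda/(\Lambda+D_0))$.
\end{corollary}

\begin{proof}
The family tree of the model with death rate $D-D_0$ is a random genealogy. Killing its cells at rate $d=D_0$ restores the original model. By the branching property,
\[
 \EE_x\,n(t)=e^{D_0t}P_t1(x),\qquad\EE_x\sum_i\omega_i(t)=e^{D_0t}P_tw(x).
\]
The first claim follows by taking expectations in Theorem \ref{th.tree}, with $\theta+D_0$ in place of $\theta$. For the second, use $\cro{\hat u,R_\theta f}=\cro{\hat u,f}/(\theta-\Lambda)$ and let $\theta\downarrow\Lambda$.
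\end{proof}

\begin{remark}
This proof uses nothing about masses. The corollary holds for every non-explosive binary branching Markov process with death rate at least $D_0$. This includes age-structured models, models with several traits or correlated sisters, and models with unbounded masses and division rates.
\end{remark}

\section{Growth-fragmentation-death eigenproblem}\label{sec.eigen}

Put $\Lambda_*=\max(c_0,-D_0)$.

\begin{theorem}\label{th.eigen}
Assume that $\Lambda>\Lambda_*$. Then \eqref{eq.eigen} has a unique solution. The function $\hat v$ is positive on $(0,M)$, $\hat u$ charges $(0,M)$, and $\|P_t1\|\le Ce^{\Lambda t}$ for some constant $C$. For every bounded Borel function $f$ and every $x\in E$,
\begin{equation}\label{eq.proj}
 \lim_{\theta\downarrow\Lambda}(\theta-\Lambda)R_\theta f(x)=\hat v(x)\cro{\hat u,f}.
\end{equation}
\end{theorem}

This is the counterpart for bounded masses of the criteria of \cite{B19,Cav}. No condition on $b$ or $g$ is needed near $M$, because at most one daughter of a cell has mass above $M/2$.

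\begin{remark}
For a model of \cite{CCF}, $\Lambda\ge-D=\Lambda_*$. A bounded positive eigenfunction with eigenvalue $\Lambda'$ forces $\Lambda\ge\Lambda'$. So eigenelements with an eigenvalue larger than $-D$ exist if and only if $\Lambda>-D$. This can fail. If $b(M)=0$ and $\int_0^Mb/g<\log2$, then without death each cell divides with probability less than $1/2$, and $\Lambda=-D$.
\end{remark}

\subsection{Renewal structure}

Fix $z$ with $\max(\mdiv,M/2)<z<M$, and let $H=\inf\{t>0:Y_t=z\}$. Define
\[
 \tilde P_tf(x)=\bE_x[\cE^0_tf(Y_t);\,t<H],\qquad\nu_x(\dif t)=\bE_x[\cE^0_H;\,H\in\dif t],\qquad h_\theta(x)=\int e^{-\theta t}\nu_x(\dif t).
\]
Let $\tilde R_\theta$ be the resolvent of the semigroup $\tilde P$. Put $\tilde r_\theta=\tilde R_\theta1$, $L(\theta)=h_\theta(z)$ and $U=\sum_{n\ge0}\nu_z^{*n}$. For $f\ge0$, the Markov property at the visits to $z$ gives
\begin{gather}
 P_tf(z)=\int_{[0,t]}\tilde P_{t-u}f(z)\,U(\dif u),\qquad
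 P_tf(x)=\tilde P_tf(x)+\int_{[0,t]}P_{t-u}f(z)\,\nu_x(\dif u),\label{eq.renewal}\\
 R_\theta f(x)=\tilde R_\theta f(x)+h_\theta(x)\,\tilde R_\theta f(z)\sum_{n\ge0}L(\theta)^n.\label{eq.resolvent}
\end{gather}
By \eqref{eq.resolvent}, $L(\theta)<1$ for $\theta>\Lambda$. By monotone convergence,
\begin{equation}\label{eq.Lle1}
 L(\Lambda)\le1 .
\end{equation}
We shall also use a standard fact. The renewal measure of a sub-probability on $(0,\infty)$ is uniformly bounded on intervals of length one, so its convolution with an exponentially decaying function is bounded.

\begin{proposition}\label{prop.key}
Let $\theta>\Lambda_*$ satisfy $L(\theta)<\infty$. Then there are $\theta'<\theta$ and $C<\infty$ such that $\tilde r_{\theta'}\le C$, $h_{\theta'}\le C$ and $\tilde P_t1\le Ce^{\theta't}$ on $E$, for all $t\geq0$.
\end{proposition}

\begin{proof}
Choose $\varepsilon>0$ and $\delta\in(0,z)$ with $\delta\ge\mdiv$ and $c\le\theta-\varepsilon$ on $(0,\delta)$. If $\mdiv>0$ we can take $\delta=\mdiv$, since $\theta>-D_0$. Otherwise we use $\theta>c_0$. Let
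\[
 J=[\delta,z),\qquad T=\int_\delta^z\frac{\dif y}{g(y)},\qquad k=e^{-(2\bar b+\|c\|+|\theta|)T}.
\]
Note that $Y$ cannot cross a level upwards without visiting it.

\emph{Step 1: $h_\theta$ is bounded on $(0,z)$.} By Lemma \ref{lem.basic}, $Y$ started at $z$ visits $\delta$ before $H$ with positive probability. So $L(\theta)<\infty$ implies $h_\theta(\delta)<\infty$. For $x\in J$, the path without jumps from $\delta$ to $x$ gives $h_\theta(\delta)\ge kh_\theta(x)$. For $x<\delta$ we have $\cE^\theta\le1$ until $Y$ reaches $\delta$, so $h_\theta(x)\le h_\theta(\delta)$. Hence $K:=\sup_{x<z}h_\theta(x)<\infty$.

\emph{Step 2: $\tilde r_\theta$ is bounded on $(0,z)$.} Let $x<z$. From any point of $J$, the path without jumps reaches $z$ within time $T$. Thus
\[
 k\,\bE_x[\cE^\theta_t\one_J(Y_t);\,t<H]\le\bE_x[\cE^\theta_H;\,t<H\le t+T].
\]
Integrating over $t$ gives $\tilde R_\theta\one_J(x)\le TK/k$. Before $H$, each stay of $Y$ in $(0,\delta)$ starts either at time $0$ or with a jump from $J$, and such jumps occur at rate at most $2\bar b$. The integral of $\cE^\theta$ over a stay is at most $1/\varepsilon$ times its initial value. Therefore
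\[
 \tilde R_\theta\one_{(0,\delta)}(x)\le\frac{1+2\bar b\,TK/k}{\varepsilon},
\]
and $K':=\sup_{x<z}\tilde r_\theta(x)<\infty$.

\emph{Step 3: $\tilde r_\theta$ is bounded on $E$.} We have $Y_\sigma\le M/2<z$. By Lemma \ref{lem.basic}, for all $x\in E$,
\[
 \tilde r_\theta(x)\le(1+2\bar bK')\int_0^\infty\bE_x[\cE^\theta_t;\,t<\sigma]\,\dif t\le\frac{1+2\bar bK'}{\theta+D_0}.
\]

\emph{Step 4.} If $0<\theta-\theta'<1/\|\tilde r_\theta\|$, then $\tilde r_{\theta'}=\sum_{n\ge0}(\theta-\theta')^n\tilde R_\theta^{\,n+1}1$ is bounded. With $C'=e^{\|c\|+|\theta'|}$, we have $\cE^{\theta'}_t\le C'\int_{t-1}^t\cE^{\theta'}_u\dif u$ for $t\ge1$, and $\cE^{\theta'}_t\le C'$ for $t\le1$. So both $h_{\theta'}$ and $e^{-\theta't}\tilde P_t1$ are at most $C'(1+\tilde r_{\theta'})$.
\end{proof}

\subsection{Proof of Theorem \ref{th.eigen}}

By \eqref{eq.Lle1}, Proposition \ref{prop.key} applies at $\theta=\Lambda$. So $L$ is finite and smooth near $\Lambda$, with $L'(\Lambda)<0$. If we had $L(\Lambda)<1$, then \eqref{eq.resolvent} would give $r_\theta(z)<\infty$ for some $\theta<\Lambda$. Hence
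\begin{equation}\label{eq.L1}
 L(\Lambda)=1 .
\end{equation}
Define
\[
 \cro{\hat u,f}=\frac{\tilde R_\Lambda f(z)}{\tilde r_\Lambda(z)},\qquad\hat v=\frac{\tilde r_\Lambda(z)}{|L'(\Lambda)|}\,h_\Lambda .
\]
Then $\hat u$ is a probability which charges $(z,M)$. The function $\hat v$ is bounded, and it is positive on $(0,M)$ by Lemma \ref{lem.basic}. Formula \eqref{eq.resolvent} gives \eqref{eq.proj}, with bounded convergence.

Multiply the identity
\[
 R_\theta P_tf=P_tR_\theta f=e^{\theta t}\Bigl(R_\theta f-\int_0^te^{-\theta u}P_uf\,\dif u\Bigr)
\]
by $\theta-\Lambda$ and let $\theta\downarrow\Lambda$. This yields $\hat uP_t=e^{\Lambda t}\hat u$ and $P_t\hat v=e^{\Lambda t}\hat v$. Taking $f=\hat v$ in \eqref{eq.proj} gives $\cro{\hat u,\hat v}=1$.

If $(u',v')$ is another solution, \eqref{eq.proj} gives $u'=\cro{u',\hat v}\hat u$ and $v'=\cro{\hat u,v'}\hat v$. By the normalizations, $(u',v')=(\hat u,\hat v)$.

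Finally, $e^{-\Lambda u}U(\dif u)$ is the renewal measure of a probability, and $e^{-\Lambda t}\|\tilde P_t1\|$ decays exponentially. The first formula in \eqref{eq.renewal} shows that $e^{-\Lambda t}P_t1(z)$ is bounded. Since $h_\Lambda$ is bounded, the second formula gives a bound uniform in $x$.\qed

\section{Links between the stochastic and deterministic approaches}\label{sec.links}

\subsection{Invasion criterion}

\begin{theorem}\label{th.crit}
\begin{enumerate}
\item If $\Lambda>0$, then $w(x)>0$ for all $x\in(0,M)$.
\item If $\Lambda\le0$ and $(\Lambda,c_0)\ne(0,0)$, then $w(x)=0$ for all $x\in E$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem.basic}, it is enough to consider one initial mass in $(0,M)$. Start from $z$, and call \emph{passage} an event in which a cell has mass $z$. The \emph{family} of a passage consists of this cell and its descendants, each line being stopped at its next passage. The families are independent and identically distributed. So the passages form a Galton--Watson process, with mean offspring $L(0)\in(0,\infty]$. If $L(0)>1$, there are infinitely many passages with positive probability, and then the population survives. Together with \eqref{eq.Lle1}, this shows that
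\begin{equation}\label{eq.super}
 L(0)>1\quad\Longrightarrow\quad w(z)>0\ \text{ and }\ \Lambda>0 .
\end{equation}
On the other hand, by Lemma \ref{lem.basic},
\begin{equation}\label{eq.sub}
 \sup_tP_t1(z)<\infty\quad\Longrightarrow\quad w(z)=0\ \text{ and }\ \Lambda\le0 .
\end{equation}

\emph{Case $c_0\le0$.} If $\Lambda>0$, then $\Lambda>\Lambda_*$, so $L(0)>L(\Lambda)=1$ by \eqref{eq.L1}, and \eqref{eq.super} applies. If $\Lambda<0$, then \eqref{eq.sub} applies. If $\Lambda=0$ and $c_0<0$, then $\Lambda>\Lambda_*$, so $P_t1$ is bounded by Theorem \ref{th.eigen}, and \eqref{eq.sub} applies again.

\emph{Case $c_0>0$.} Choose $\varepsilon>0$ and $\delta\in(0,z)$ with $c\ge\varepsilon$ on $(0,\delta)$.

Suppose first that $\pi:=\bP_x(Y_t<\delta\text{ for all }t)>0$ for some $x<\delta$. Then $P_t1(x)\ge\pi e^{\varepsilon t}$, so $\Lambda>0$. Let
\[
 V_t=\sum_{i=1}^{N_t}\exp\Bigl(-\int_0^tc(X^i_u)\dif u\Bigr)\one_{\{X^i_u<\delta\text{ for all }u\le t\}}.
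\]
By \eqref{eq.m21}, $\EE_xV_t\ge\pi$, and $\EE_yV_t\le1$ for every $y$. We sort the pairs of distinct cells by the division of their last common ancestor, and apply \eqref{eq.m21} again:
\[
 \EE_xV_t^2\le1+2\bar b\int_0^t\bE_x\Bigl[e^{-\int_0^uc(Y_{u'})\dif u'};\ Y<\delta\text{ on }[0,u]\Bigr]\dif u\le1+\frac{2\bar b}\varepsilon .
\]
By the Cauchy--Schwarz inequality, $w(x)\ge\pi^2/(1+2\bar b/\varepsilon)>0$. So both fitnesses are positive.

Suppose now that $Y$ reaches $\delta$ almost surely from every $x<\delta$. By \eqref{eq.super} and \eqref{eq.sub}, it suffices to show that $P_t1(z)$ is bounded when $L(0)\le1$. In that case $\nu_z$ is a sub-probability. The path without jumps shows that $h_0\ge k$ on $[\delta,z)$, for some $k>0$. For $x<\delta$ we have $\cE^0\ge1$ until $Y$ reaches $\delta$, so $h_0(x)\ge h_0(\delta)\ge k$. Since $\tilde P_th_0(z)=\nu_z((t,\infty))$, \eqref{eq.renewal} gives
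\[
 k\,P_t\one_{(0,z)}(z)\le P_th_0(z)=\int_{[0,t]}\nu_z((t-u,\infty))\,U(\dif u)\le1 .
\]
Indeed, the integral is the probability that the renewal process with step law $\nu_z$ has a point after time $t$. Next, if $Y_0=z$, $t<H$ and $Y_t\ge z$, no small jump has occurred before $t$. So $\tilde P_t\one_{[z,M]}(z)\le e^{-D_0t}$ by Lemma \ref{lem.basic}, and $P_t\one_{[z,M]}(z)$ is bounded by \eqref{eq.renewal}.
\end{proof}

The two restrictions at mass $0$ in Theorem \ref{th.crit} are necessary. Similar phenomena for other branching processes are described in \cite{MT}.

\begin{proposition}\label{prop.ex}
\begin{enumerate}
\item Among the models with $\Lambda=c_0=0$, some have $w=0$ and some have $w>0$ on $(0,M)$.
\item There is a model satisfying all of Assumptions \ref{hyp} except item \ref{hyp.lim}, for which $\Lambda>0$ and $w=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In all the examples $M=1$, $D=1$, $\mdiv=0$ and $q=\delta_{1/2}$.

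1. If $b=1$, then $N_t$ is a critical birth and death process, and $w=0$. Now take
\[
 g(x)=x(1-x),\qquad b=1+c,\qquad c(x)=(1+\log(1/x))^{-1/2}.
\]
Then $c_0=0$, and $\Lambda\ge0$ since $c\ge0$. As $g(x)\le Dx$, the mean total mass does not increase, so $P_t\one_{[\delta,1]}\le1/\delta$. Hence $\partial_tP_t1\le c(\delta)P_t1+1/\delta$ for every $\delta\in(0,1)$, and $\Lambda=0$.

Under $\PP_x$, a cell of generation $n$ has mass at least $2^{-n}x$. Given its ancestry, it divides with probability at least $p_n=(1+\varepsilon_n)/(2+\varepsilon_n)$, where $\varepsilon_n=c(2^{-n}x)$ is of order $n^{-1/2}$. So the generation sizes dominate a branching process in which an individual of generation $n$ has two children with probability $p_n$, and none otherwise. The means $\mu_n=\prod_{j<n}2p_j$ of this process grow at least like $e^{a\sqrt n}$, for some $a>0$. Divided by $\mu_n$, it is a martingale with variance at most $\sum_n1/\mu_n<\infty$. Thus $w(x)>0$.

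2. Take $g(x)=x(1-x)/8$, and call $\log_2(1/x)$ the \emph{depth} of $x$. Let $b=2$ when the depth lies in $[(2k)!,(2k+1)!)$ for some $k\ge1$, and $b=1/4$ otherwise.

The depth of $Y$ increases by $1$ at a rate between $1/2$ and $4$, and decreases at a speed less than $1/5$. So almost surely it lies in $[t/4,5t]$ for all large $t$. Put $t_k=(2k+1)!/6$. With probability tending to $1$ as $k\to\infty$, we have $c(Y_t)=1$ for all $t\in[4(2k)!,t_k]$. Since $c\ge-1$, this gives $P_{t_k}1(x)\ge\frac12\exp(t_k-8(2k)!)$ for large $k$. Hence $\Lambda\ge1$.

Let $\psi$ be continuous on $[0,\infty)$, with $\psi(0)=0$, with slope $-2$ on the intervals $[(2k)!,(2k+1)!+1]$, $k\geq1$, and slope $1$ elsewhere. Then $\psi((2k)!)\to\infty$. The function $\varphi(x)=2^{\psi(\log_2(1/x))}$ is locally Lipschitz, with $|g\varphi'|\le\varphi/4$. Therefore
\[
 \frac{\mathcal G^*\varphi}{\varphi}\le\frac14-3+4\cdot\frac14<0\ \text{ where }b=2,\qquad
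 \frac{\mathcal G^*\varphi}{\varphi}\le\frac14-\frac54+\frac12\cdot2=0\ \text{ where }b=\frac14 .
\]
So $\cro{\eta_t,\varphi}$ is a non-negative local supermartingale, and it is almost surely bounded in time. A line which passes the depth $(2k)!$ visits $[(2k)!,(2k)!+1]$, where $\psi\ge\psi((2k)!)-2$. Hence the depths of all cells are almost surely bounded. Then $\varphi$ is bounded below on the cells, and $\sup_tN_t<\infty$. The population dies out by the third part of Lemma \ref{lem.basic}, which does not use item \ref{hyp.lim}.
\end{proof}

\subsection{Growth on the survival event}

The next result gives the remaining assertion of \cite[Theorem 4.11]{CCF} without any assumption on the eigenproblem. It adds a strong law of large numbers, in the line of \cite{BW20,HW,BBC}.

\begin{theorem}\label{th.growth}
Assume that $c_0<0<\Lambda$, and let $x\in(0,M)$.
\begin{enumerate}
\item Under $\PP_x$, the martingale $\mathcal Z_t=e^{-\Lambda t}\cro{\eta_t,\hat v}$ is bounded in $L^2$. Its limit $\mathcal Z$ satisfies $\{\mathcal Z>0\}=\{\text{survival}\}$ almost surely.
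\item Assume also that $\nu_z$ is non-lattice, which holds when the laws $q(y,\cdot)$ have densities. Then, for every bounded continuous $f$, $e^{-\Lambda t}\cro{\eta_t,f}\to\mathcal Z\cro{\hat u,f}$ almost surely.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The martingale property follows from \eqref{eq.eigen}. Sorting pairs of cells by their last common ancestor and using Theorem \ref{th.eigen}, we get
\[
 \EE_x\mathcal Z_t^2\le\|\hat v\|^2\Bigl(e^{-2\Lambda t}P_t1(x)+2\bar b\int_0^te^{-2\Lambda u}P_u1(x)\,\dif u\Bigr)\le C .
\]
So $\EE_x\mathcal Z=\hat v(x)$, and $\zeta(x):=\PP_x(\mathcal Z>0)$ is positive on $(0,M)$.

Choose $\varepsilon>0$ and $\delta\in(0,z)$ with $c\le-\varepsilon$ on $(0,\delta)$, and let $J=[\delta,z)$. The path without jumps to $z$ shows that $\inf_J\zeta>0$. Given the history up to time $t$, the probability of $\{\mathcal Z>0\}$ is at least $\max_i\zeta(X^i_t)$. Apply L\'evy's zero-one law along rational times. Almost surely on $\{\mathcal Z=0\}$, no cell has its mass in $J$ after some finite time.

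A line which avoids $J$ either stays in $(0,\delta)$, or stays in $[z,M]$ without small jumps until it possibly jumps to $(0,\delta)$ and remains there. By Lemma \ref{lem.basic}, from any initial mass the mean number of such lines at time $t$ is at most
\[
 e^{-\varepsilon t}+e^{-D_0t}+2\bar b\int_0^te^{-D_0u-\varepsilon(t-u)}\dif u ,
\]
which tends to $0$. By the Markov property at integer times, the population cannot survive while eventually avoiding $J$. So $\{\mathcal Z=0\}$ is almost surely the extinction event.

2. If the $q(y,\cdot)$ have densities, the return time to $z$ along paths with a single jump has a non-zero diffuse law, so $\nu_z$ is non-lattice.

We use the following special case of Nerman's theorem \cite[Theorem 5.4]{Ner}. Consider a general branching process whose individuals carry i.i.d.\ pairs $(\xi,\chi)$, where $\xi$ is the point process of ages at childbearing and $\chi\ge0$ is a c\`adl\`ag characteristic. Assume that $\EE\xi$ is non-lattice and $\EE\int e^{-\Lambda t}\xi(\dif t)=1$, with $\Lambda>0$. Assume also that $\EE\int e^{-\theta t}\xi(\dif t)$ and $\EE\sup_te^{-\theta t}\chi(t)$ are finite for some $\theta<\Lambda$. Then, if $T_j$ are the birth times,
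\[
 e^{-\Lambda t}\sum_{j:\,T_j\le t}\chi_j(t-T_j)\longrightarrow\mathcal Z'\int_0^\infty e^{-\Lambda t}\,\EE\chi(t)\,\dif t\quad\text{almost surely},
\]
where $\mathcal Z'$ does not depend on $\chi$.

Under $\PP_z$, take the passages as individuals, so that $\EE\xi=\nu_z$. Let $\chi(t)$ be the sum of $f\ge0$ over the cells of the family at age $t$. Here $f$ is either bounded and continuous, or equal to $\hat v$. In both cases $\chi$ is c\`adl\`ag, since decomposing $P_t\hat v=e^{\Lambda t}\hat v$ at the first event shows that $t\mapsto\hat v(A_t(y))$ is continuous. The size of a family is at most one plus the number of divisions that have occurred in it. So for $\theta\in(0,\Lambda)$ close to $\Lambda$, Proposition \ref{prop.key} gives
\[
 L(\theta)<\infty,\qquad\EE\sup_te^{-\theta t}\chi(t)\le\|f\|\bigl(1+\bar b\,\tilde r_\theta(z)\bigr)<\infty .
\]
Hence $e^{-\Lambda t}\cro{\eta_t,f}\to\mathcal Z'\tilde r_\Lambda(z)\cro{\hat u,f}$. The case $f=\hat v$ identifies $\mathcal Z'\tilde r_\Lambda(z)$ with $\mathcal Z$.

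Now let $x\ge\mdiv$. With positive $\PP_z$-probability, one line reaches $x$ and all cells off this line die without dividing. On this event the population eventually coincides with a time shift of an independent copy of the process started at $x$. So the convergence holds $\PP_x$-almost surely. A cell of mass $x<\mdiv$ either dies or reaches $\mdiv$, which settles the remaining case.
\end{proof}

\subsection{Range of the invasion probability}

\begin{theorem}\label{th.range}
\begin{enumerate}
\item If $\Lambda>\max(0,c_0)$, then
\[
 0<\cro{\hat u,w}\le F\Bigl(\frac{\Lambda}{\Lambda+D_0}\Bigr).
\]
If $D$ is constant, the second inequality is strict.
\item Conversely, let $\Lambda>0$ and $D>0$ be given. Every number in $\bigl(0,F(\Lambda/(\Lambda+D))\bigr)$ is the value of $\cro{\hat u,w}$ for some model of \cite{CCF} with growth rate $\Lambda$ and death rate $D$.
\end{enumerate}
\end{theorem}

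\begin{proof}
1. The two inequalities follow from Theorems \ref{th.eigen} and \ref{th.crit} and Corollary \ref{cor.bound}. Now let $D$ be constant, and put $\lambda=\Lambda+D$ and $s=\Lambda/\lambda$. Consider the genealogy of the model without death, started from one cell with mass distributed as $\hat u$, and take $d=D$. We have $\EE\,n(t)=e^{\lambda t}$, and divisions at time $t$ and mass $x$ have intensity $e^{\lambda t}b(x)\,\hat u(\dif x)\,\dif t$.

Take expectations in \eqref{eq.powers} with $\theta>\lambda$. The case $k=0$ gives $\cro{\hat u,b}=\lambda$. Let $y',y''$ be the masses of the daughters of a cell whose mass at division has law $b\hat u/\lambda$. Let $\omega',\omega''$ be the survival probabilities on their genealogies. The case $k=1$ gives
\begin{equation}\label{eq.link}
 s\,\cro{\hat u,w}=\EE[\omega'\omega'']=\EE[w(y')w(y'')].
\end{equation}
Next take expectations in \eqref{eq.deficit}, multiply by $\theta-\lambda$, and let $\theta\downarrow\lambda$. This gives the exact identity
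\[
 F(s)-\cro{\hat u,w}=\frac1s\,\EE\,\Delta_{\lambda/D}(\omega',\omega'').
\]
If $\tau'$ is the lifetime of the first daughter in the genealogy, then $\omega'\le e^{-D\tau'}$ and $\PP(\tau'>t)\ge e^{-\bar bt}$. So $\omega'$ is not almost surely equal to $2-2^{D/\lambda}$, and the right-hand side is positive by Lemma \ref{lem.ineq}.

2. Multiplying $g$, $b$ and $D$ by a common constant changes neither $\hat u$, $w$ nor $s$. So it suffices to realize every value in $(0,F(s))$, for a given $s\in(0,1)$.

Let $0<a_0<1/2$, $a\in[a_0,1/2]$ and $0<\varepsilon<a_0/2$. Take $M=1+\varepsilon$ and $\mdiv=1$. Let $g\in C^1[0,M]$ be positive on $(0,M)$, with $g(x)=x$ on $[0,1]$ and $g(M)=0$. Let $b(x)=K\max(x-1,0)$, and let $q$ be the symmetrization of the uniform law on $[a-\varepsilon,a+\varepsilon]$. Without death, a cell of mass $1$ divides after an almost surely finite time $\tau$. Choose $K$, depending on $\varepsilon$ but not on $a$, so that $\PP(\tau>\varepsilon)\le\varepsilon$.

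The masses $y_1,y_2$ of the two daughters are less than $(1-a_0+\varepsilon)(1+\varepsilon)<1$. They grow back to $1$ without dividing, in the times $\log(1/y_1)$ and $\log(1/y_2)$. The renewal formula \eqref{eq.resolvent} holds for any reference mass, and we use it at mass $1$. Each family then contains at most one division and two cells. So $L(\theta)=\ell(\theta+D)$ and $\tilde r_\theta(1)<\infty$ for $\theta>-D$, where
\[
 \ell(\theta)=\EE\bigl[e^{-\theta\tau}(y_1^\theta+y_2^\theta)\bigr].
\]
Thus $\Lambda+D$ is the unique root $\lambda>0$ of $\ell(\lambda)=1$. This root does not depend on $D$, and we choose $D=(1-s)\lambda$.

For $y\le1$ we have $w(y)=y^Dw(1)$, and $w(1)>0$ by Theorem \ref{th.crit}. Conditioning on the first division gives
\[
 w(1)=\ell(D)\,w(1)-\EE\bigl[e^{-D\tau}(y_1y_2)^D\bigr]\,w(1)^2 .
\]
By \eqref{eq.proj} and \eqref{eq.resolvent}, $\hat u$ is proportional to $\tilde R_\Lambda(1,\cdot)$. So the law of $\{y',y''\}$ in \eqref{eq.link} is the law of $\{y_1,y_2\}$ biased by $e^{-\lambda\tau}$. Therefore
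\[
 \cro{\hat u,w}=\Gamma_\varepsilon(a):=\frac1s\left(\frac{\ell(D)-1}{\EE[e^{-D\tau}(y_1y_2)^D]}\right)^{2}\frac{\EE[e^{-\lambda\tau}(y_1y_2)^D]}{\EE[e^{-\lambda\tau}]} .
\]
For fixed $\varepsilon$, the function $\ell$ is strictly decreasing in $\theta$ and jointly continuous in $(\theta,a)$. So $\lambda$ and $\Gamma_\varepsilon$ are continuous in $a$. As $\varepsilon\to0$, we have $\tau\to0$ and $\{y_1,y_2\}\to\{a,1-a\}$ in probability. Hence $\ell(\theta)\to a^\theta+(1-a)^\theta$, $\lambda\to1$, and
\[
 \Gamma_\varepsilon(a)\longrightarrow\Gamma(a):=\frac{\bigl(a^{1-s}+(1-a)^{1-s}-1\bigr)^2}{s\,\bigl(a(1-a)\bigr)^{1-s}} .
\]
We have $\Gamma(1/2)=F(s)$, and $\Gamma(a)\sim a^{1-s}/s\to0$ as $a\to0$. Given $V\in(0,F(s))$, choose $a_0$ with $\Gamma(a_0)<V$, and then $\varepsilon$ with $\Gamma_\varepsilon(a_0)<V<\Gamma_\varepsilon(1/2)$. By the intermediate value theorem, $\Gamma_\varepsilon(a)=V$ for some $a$.
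\end{proof}

\section{Application to a chemostat model}\label{sec.chemo}

Consider a resident strain at equilibrium in a chemostat with dilution rate $D$. As in \cite[Section 6]{CCF}, we describe a rare mutant by the model of Section \ref{sec.model}, with the substrate concentration frozen at its equilibrium value. We take this description as given, and assume that $b(x)\to0$ as $x\to0$. Then $c_0=-D$, and by Theorem \ref{th.crit} the mutant can invade exactly when $\Lambda>0$. No further property of the growth law or of the division kernel has to be checked.

Suppose that $\Lambda>0$. At their stable mass distributions, the resident and the mutant divide at the per capita rates $D$ and $\Lambda+D$. So $s=\Lambda/(\Lambda+D)$ is the relative advantage of the mutant. By Theorem \ref{th.range}, a mutant cell drawn from its stable mass distribution invades with probability
\[
 \cro{\hat u,w}<\frac{4(1-2^{-s})^2}{s}<4(\log2)^2\,s .
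\]
For comparison, a mutant with a constant division rate invades with probability $s$. Regulating the cell cycle can thus raise the invasion probability at a given growth rate, but always by a factor less than $4(\log2)^2$. This factor is approached by nearly symmetric divisions at a nearly fixed mass, when $s$ is small.

In the other direction, the proof of Theorem \ref{th.range} shows that strongly asymmetric division makes $\cro{\hat u,w}$ arbitrarily small at any given $\Lambda$. The two fitnesses therefore agree on which mutants can invade, but they can rank these mutants in opposite orders.

\end{document}
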